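\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The $G$-twisted Zhu algebra and Schur--Weyl duality\\
without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$ of automorphisms of a vertex operator algebra $V$,
Miyamoto and Tanabe proved that a single product on $V$ induces the products
of all the twisted Zhu algebras $A_{g,n}(V)$, $g\in G$. For simple $V$ they
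showed that the resulting algebra $A_{G,n}(V)$ is the direct sum of the
$A_{g,n}(V)$, and they deduced a duality of Schur--Weyl type for $V^G$ on any
finite $G$-stable family of irreducible twisted modules. Their proof, and
the later proofs of Tanabe, rest on a determinant of binomial coefficients.

We give short proofs of both theorems. The determinant is replaced by the
linear independence of the series $(1+z)^b$, $b\in{\mathbb Q}$. The proof of
the duality uses no Zhu algebra and applies to weak modules.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a vertex operator algebra over $\C$ and $G$ is a group of
automorphisms of $V$ of finite order $T$. The twisted versions
$A_{g,n}(V)=V/O_{g,n}(V)$ of Zhu's algebra \cite{Z}, constructed in
\cite{DLM1,DLM2}, control the $g$-twisted modules for one $g\in G$ at a time,
and their products are written in terms of the eigenspaces of $g$.
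Miyamoto and Tanabe \cite{MT} found that there is nevertheless one product
$*_n$ on $V$ with
\[u*_nv\equiv u*_{g,n}v \pmod{O_{g,n}(V)}\qquad\mbox{for all }g\in G.\]
It makes $A_{G,n}(V)=V/\bigcap_gO_{g,n}(V)$ an algebra, which is isomorphic
to $\bigoplus_gA_{g,n}(V)$ when $V$ is simple (Theorem \ref{thm:zhu}).

Their application concerns the fixed point algebra $V^G$ of a simple $V$.
A finite $G$-stable set $\cS$ of irreducible twisted modules determines a
semisimple algebra $\cA_\alpha(G,\cS)$, and this algebra and $V^G$ form a
dual pair on the direct sum of the members of $\cS$
(Theorem \ref{thm:dual}). This was known for untwisted modules
\cite{DLM0,DY} and for a central twist \cite{Y}. Dong, Ren and Yang
\cite{DRY} later treated weak modules with a central twist by means of the
Jacobson density theorem, and Tanabe \cite{T2} removed the condition on the
twist.

The difficulty in both theorems is to handle different twists at once.
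In \cite{MT} it is reduced to the non-singularity of a large matrix of
binomial coefficients, which is transformed in several steps until its
determinant can be evaluated. The interpolation lemma
\cite[Lemma 3.2]{T1} is proved by the same method, and the key lemma of
\cite{T2} is derived from it by a further computation with binomial sums.

In this paper all of that is replaced by one remark: the series $(1+z)^b$ are
eigenvectors of $(1+z)\frac{d}{dz}$ with distinct eigenvalues, so they are
linearly independent. We use it twice, each time after applying a linear
functional. Lemma \ref{lem:inter} gives the uniform product. Lemma
\ref{lem:span} says that on a sum of modules with different twists a product
of modes, applied to a vector, can be replaced by a sum of single modes; the
duality then follows by density and averaging. A minimal-relation argument
(Lemma \ref{lem:faith}) shows that no multiplicity space is zero, so the
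one-module case of \cite{Y} is not needed either.

The theorems are those of \cite{MT} and, for weak modules, \cite{T2}; only the
proofs are claimed as new. Lemmas \ref{lem:inter} and \ref{lem:span} are
essentially \cite[Lemma 3.2]{T1} and \cite[Lemma 2.7]{T2}. Functionals
vanishing on $O_{g,n}(V)$ are also studied through regular representations
\cite{LS,XH}. Lemma \ref{lem:assoc} is the modified weak associativity of
\cite{DoLM}, and its independence of the twist is the basis of the
$(V,T)$-modules of \cite{T1}. Lemmas \ref{lem:span} and \ref{lem:inj}(1) go
back, for one module, to \cite{DM}. The use of density and averaging, and the
proof of Lemma \ref{lem:inj}(1), follow \cite{DY,DRY}. Lemma \ref{lem:faith}
imitates Artin's proof of the independence of characters.

Apart from textbook algebra we quote two results: the basic properties of
$A_{g,n}(V)$ for a single $g$ (Lemma \ref{lem:dlm}), and the list of simple
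$\cA_\alpha(G,\cS)$-modules, which enters the statement of the duality
(Lemma \ref{lem:dy}). No result of \cite{MT,T1,T2} is used.

Section 2 constructs the uniform product and decomposes $A_{G,n}(V)$.
Section 3 proves the duality. Section 4 derives Lemma \ref{lem:assoc} from
the Jacobi identity.

\section{The uniform product and the algebra $A_{G,n}(V)$}

For $g\in G$ and $0\le r\le T-1$, let $V^{(g,r)}$ be the eigenspace of $g$ for
$e^{-2\pi\sqrt{-1}r/T}$, and let $u^{(g,r)}$ be the component of $u\in V$ in
it. Binomials are expanded in nonnegative powers of the second term. Fix
$n=l+i/T$, with integers $l\ge0$ and $0\le i\le T-1$, and put $\delta_i(r)=1$
for $0\le r\le i$ and $\delta_i(r)=0$ for $i<r\le T$.

The space $O_{g,n}(V)$ is spanned by the vectors $(L(-1)+L(0))v$ and
\[\Res_zY(u,z)v\,
\frac{(1+z)^{\wt u-1+l+\delta_i(r)+r/T}}{z^{2l+1+\delta_i(r)+\delta_i(T-r)}},\]
where $v\in V$ and $u\in V^{(g,r)}$ is homogeneous.\footnote{This is the
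normalization of \cite{DJ}. In \cite{DLM2,MT} the exponent of $z$ is printed
smaller by one when $r\ne0$. We use the definition only through Lemma
\ref{lem:dlm}, so the difference does not affect the proofs.}
For homogeneous $u\in V$ set
\begin{equation}\label{eq:prod}
\begin{split}
u*_{g,n}v&=\Res_zP_{\wt u}(z)\,Y(u^{(g,0)},z)v,\\
P_k(z)&=\sum_{m=0}^l(-1)^m\binom{m+l}{l}\frac{(1+z)^{k+l}}{z^{l+m+1}}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:dlm}
{\rm (\cite{DLM2}, Lemmas 2.1--2.3, Theorem 2.4 and Proposition 2.5)}
\begin{enumerate}
\item $V^{(g,r)}\subset O_{g,n}(V)$ for $r\ne0$. Hence
$gv\equiv v\pmod{O_{g,n}(V)}$ for all $v\in V$.
\item If $u\in V^{(g,r)}$ is homogeneous, $v\in V$ and $m\ge 2l+4$, then
\[\Res_zY(u,z)v\,(1+z)^{\wt u+l+r/T}z^{-m}\in O_{g,n}(V).\]
\item The product $*_{g,n}$ makes $A_{g,n}(V)=V/O_{g,n}(V)$ an associative
algebra whose identity is the class of ${\bf 1}$.
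\item For $n>0$, the identity of $V$ induces an algebra epimorphism
$A_{g,n}(V)\to A_{g,n-1/T}(V)$.
\end{enumerate}
\end{lemma}

Part (2) is the case $k=1-\delta_i(r)$ of \cite[Lemma 2.2(i)]{DLM2}.
In \cite{DLM2} the letter $T$ denotes $|g|$; using a multiple of $|g|$
only rounds $n$ down to $\frac1{|g|}\Z$.

Put $A_{G,n}(V)=V/\bigcap_{g\in G}O_{g,n}(V)$. The following is
\cite[Theorem 1]{MT}.

\begin{theorem}\label{thm:zhu}
\begin{enumerate}
\item There is a bilinear product $*_n$ on $V$ such that
$u*_nv\equiv u*_{g,n}v\pmod{O_{g,n}(V)}$ for all $u,v\in V$ and $g\in G$. It
makes $A_{G,n}(V)$ an associative algebra. If $V$ is simple, the diagonal map
$A_{G,n}(V)\to\bigoplus_{g\in G}A_{g,n}(V)$ is an algebra isomorphism.
\item For $n>0$, the identity of $V$ induces an algebra epimorphism
$A_{G,n}(V)\to A_{G,n-1/T}(V)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
As in \cite{MT}, the proof gives $u*_nv=\sum_j\gamma_ju_jv$ for homogeneous
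$u$ and $v$, where the sum is finite and the scalars $\gamma_j$ depend only on
$n$, $\wt u$ and $\wt v$.

\begin{lemma}\label{lem:ind}
The series $(1+z)^b\in\C[[z]]$, $b\in{\mathbb Q}$, are linearly independent
over $\C$.
\end{lemma}
\pf The operator $(1+z)\frac{d}{dz}$ multiplies $(1+z)^b$ by $b$. $\Box$

\begin{lemma}\label{lem:inter}
Let $c,D,N\in\Z$, and for $0\le r\le T-1$ put
\[U_r=(1+z)^{c+r/T}z^{-D}\C[z^{-1}]+z^N\C[[z]].\]
Then the diagonal map $\C((z))\to\bigoplus_{r=0}^{T-1}\C((z))/U_r$ is onto.
\end{lemma}
\pf Let $\mu_0,\dots,\mu_{T-1}$ be linear functionals on $\C((z))$ with
$\mu_r(U_r)=0$ and $\sum_r\mu_r=0$. We must show that they all vanish.
Since $\mu_r$ kills $z^N\C[[z]]$, there is a unique $h_r\in\C[[z]]$ with
\[\mu_r(f)=\Res_zz^{-N}h_r(z)f(z),\]
and $\sum_rh_r=0$. Since $\mu_r$ kills $(1+z)^{c+r/T}z^{-m}$ for all $m\ge D$,
the power series $(1+z)^{c+r/T}h_r$ is a polynomial. So $h_r$ is a finite
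linear combination of the $(1+z)^b$ with $b\in-r/T+\Z$. These $T$ cosets are
disjoint, and Lemma \ref{lem:ind} gives $h_r=0$ for every $r$. $\Box$

\begin{lemma}\label{lem:glue}
Let $u,v\in V$ be homogeneous and let $f_0,\dots,f_{T-1}\in\C((z))$. There is
a Laurent polynomial $f$, depending only on $n$, $\wt u$, $\wt v$ and the
$f_r$, such that for every $g\in G$
\[\Res_zf(z)Y(u,z)v\equiv\sum_{r=0}^{T-1}\Res_zf_r(z)Y(u^{(g,r)},z)v
\pmod{O_{g,n}(V)}.\]
\end{lemma}
\pf Take $c=\wt u+l$, $D=2l+4$ and $N=\wt u+\wt v-\Delta$, where $\Delta$ is
the lowest weight of $V$. By Lemma \ref{lem:inter} there is an $f$ with
$f-f_r\in U_r$ for all $r$, and we may delete its terms of degree at least $N$.
We have $u^{(g,r)}_jv=0$ for $j\ge N$ by weight. Together with Lemma
\ref{lem:dlm}(2), this gives
$\Res_z(f-f_r)Y(u^{(g,r)},z)v\in O_{g,n}(V)$. Now sum over $r$. $\Box$

\begin{lemma}\label{lem:comax}
If $V$ is simple and $g,h$ are distinct elements of $G$, then
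$O_{g,n}(V)+O_{h,n}(V)=V$.
\end{lemma}
\pf Choose a homogeneous $v$ with $gv\ne hv$. Let $u$ be homogeneous and
$p\in\Z$. Lemma \ref{lem:glue} with $f_r=e^{2\pi\sqrt{-1}r/T}z^p$ gives one
vector $x\in V$ such that, for every $a\in G$,
\[x\equiv(a^{-1}u)_pv\equiv u_p(av)\pmod{O_{a,n}(V)};\]
the second congruence is Lemma \ref{lem:dlm}(1). Taking $a=g$ and $a=h$, we get
$u_p(gv-hv)\in O_{g,n}(V)+O_{h,n}(V)$. These vectors span $V$, because $V$ is
simple. (This is \cite[Proposition 4.1]{DM}. It also follows from Lemma
\ref{lem:span}, which uses only Lemma \ref{lem:ind} from this section.)
$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:zhu}.}
For homogeneous $u,v$, apply Lemma \ref{lem:glue} with $f_0=P_{\wt u}$ and
$f_r=0$ for $r\ne0$. Define $u*_nv=\Res_zf(z)Y(u,z)v$ and extend bilinearly.
By (\ref{eq:prod}), $u*_nv\equiv u*_{g,n}v\pmod{O_{g,n}(V)}$ for every $g$.

Thus the diagonal map $V\to\bigoplus_gA_{g,n}(V)$ is multiplicative. Its
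kernel is $\bigcap_gO_{g,n}(V)$, so it identifies $A_{G,n}(V)$ with a unital
subalgebra of the direct sum. If $V$ is simple, the kernels of the epimorphisms
$A_{G,n}(V)\to A_{g,n}(V)$ are pairwise comaximal by Lemma \ref{lem:comax},
and the Chinese remainder theorem shows that this subalgebra is the whole
sum. This proves (1).

By Lemma \ref{lem:dlm}(4), for each $g$ we have
$O_{g,n}(V)\subset O_{g,n-1/T}(V)$ and
\[u*_nv\equiv u*_{g,n}v\equiv u*_{g,n-1/T}v\equiv u*_{n-1/T}v
\pmod{O_{g,n-1/T}(V)}.\]
Intersecting over $g$ gives (2). $\Box$

\section{Schur--Weyl duality for twisted modules}

In this section $V$ is simple, that is, irreducible as a module over itself.

For $g\in G$, a {\it $g$-twisted module} will mean a weak one. It is a space
$M$ with operators $Y(u,z)=\sum_{p\in\frac1T\Z}u_pz^{-p-1}$, linear in
$u\in V$, such that $Y({\bf 1},z)=1$ and $Y(u,z)w\in M((z^{1/T}))$ for
$w\in M$. For $u\in V^{(g,r)}$ one requires that $u_p=0$ unless
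$p\in r/T+\Z$, and that
\begin{equation}\label{eq:jac}
\begin{split}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(u,z_1)Y(v,z_2)
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y(v,z_2)Y(u,z_1)\\
&\qquad=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^{r/T}
\delta\Big(\frac{z_2+z_0}{z_1}\Big)Y(Y(u,z_0)v,z_2).
\end{split}
\end{equation}
We call the $u_p$ {\it modes}. An irreducible twisted module has countable
dimension, so its endomorphisms are scalars by Schur's lemma.

The irreducible ordinary or admissible twisted modules are irreducible in
this sense too, since they are graded by the eigenvalues of $L(0)$.
(In the admissible case, $L(0)$ minus the degree operator is a graded
endomorphism, hence a scalar.) So the setting of \cite{MT} is included.

We recall the algebra of \cite{DY}. If $M$ is $g$-twisted and $a\in G$, the
operators $Y(au,z)$ make the same space an $a^{-1}ga$-twisted module
$M\cdot a$. Let $\cS$ be a finite set of irreducible twisted modules, each
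given with its twist in $G$, such that members with the same twist are
inequivalent. Assume that $\cS$ is stable under this right action up to
isomorphism, and write $M\cdot a$ also for the corresponding member of $\cS$.
Choose linear bijections $\phi(a,M):M\to M\cdot a^{-1}$, with $\phi(1,M)=1$,
such that
\begin{equation}\label{eq:phi}
\phi(a,M)\,u_p=(au)_p\,\phi(a,M).
\end{equation}
Schur's lemma gives nonzero scalars $\alpha_M(a,b)$ with
\[\phi(a,M\cdot b^{-1})\phi(b,M)=\alpha_M(a,b)\phi(ab,M).\]
The algebra $\cA=\cA_\alpha(G,\cS)$ has basis $a\otimes e(M)$, where $a\in G$
and $M\in\cS$, and product
\[(a\otimes e(M'))(b\otimes e(M))
=\delta_{M'\cdot b,M}\,\alpha_M(a,b)\,ab\otimes e(M).\]
It acts on $\cM=\bigoplus_{M\in\cS}M$: the element $a\otimes e(M)$ acts as
$\phi(a,M)$ on $M$ and as zero on the other summands. This action commutes
with $V^G$.

Let $M^j$ $(j\in J)$ represent the $G$-orbits in $\cS$, let $G_j$ be the
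stabilizer of $M^j$, and put $e_j=1\otimes e(M^j)$. Then $S_j=e_j\cA e_j$ is
the twisted group algebra $\C^{\alpha_{M^j}}[G_j]$. Let $W_{j,\lambda}$
$(\lambda\in\Lambda_j)$ be its simple modules, and put
\[W^j_\lambda=\cA e_j\otimes_{S_j}W_{j,\lambda},\qquad
M^j_\lambda=\Hom_{S_j}(W_{j,\lambda},M^j).\]
Evaluation at a nonzero vector of $W_{j,\lambda}$ identifies $M^j_\lambda$
with a $V^G$-submodule of $M^j$. In particular it is an ordinary module if
$M^j$ is.

\begin{lemma}\label{lem:dy}
{\rm (\cite{DY}, Theorems 3.5 and 3.6)}
The algebra $\cA$ is semisimple, and the $W^j_\lambda$
$(j\in J,\ \lambda\in\Lambda_j)$ form a complete list of its inequivalent
simple modules.
\end{lemma}

This is the Morita equivalence between $\cA$ and $\bigoplus_jS_j$ given by the
idempotent $\sum_je_j$; it does not involve $V$.

In the next four lemmas, $W$ is a finite direct sum of twisted modules
{\it whose twists may differ}, and the modes act on it summand by summand.
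Submodules and isomorphisms are understood with respect to the modes.
The first lemma is a standard consequence of (\ref{eq:jac}), proved in
Section 4. What matters is that no twist appears in its statement.

\begin{lemma}\label{lem:assoc}
Let $u,v\in V$ and $w\in W$. For all large $N\in\Z$, the exponents of both
variables in
\[F(z_1,z_2)=(z_1-z_2)^NY(u,z_1)Y(v,z_2)w\]
are bounded below, and
\begin{equation}\label{eq:assoc}
F(z_2+z_0,z_2)=z_0^N\,Y(Y(u,z_0)v,z_2)w.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:span}
For $w\in W$, the space $V\cdot w=\Span\{u_pw\mid u\in V,\ p\in\frac1T\Z\}$
is a submodule containing $w$.
\end{lemma}
\pf We have $w={\bf 1}_{-1}w$. Let $u,v\in V$, and let $\mu$ be a linear
functional on $W$ that vanishes on $V\cdot w$. Write
$\mu(F)=\sum_{b,b'}c_{b,b'}z_1^bz_2^{b'}$ with $F$ as in Lemma
\ref{lem:assoc}. Since $\mu$ kills the right side of (\ref{eq:assoc}),
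\[\sum_{b,b'}c_{b,b'}(z_2+z_0)^bz_2^{b'}=0.\]
Take the part of total degree $s$ and set $z_2=1$. This gives
$\sum_bc_{b,s-b}(1+z_0)^b=0$, a finite sum because $b$ and $b'$ are bounded
below. By Lemma \ref{lem:ind}, $\mu(F)=0$. The series
$\mu(Y(u,z_1)Y(v,z_2)w)$ lies in the field $\C((z_1^{1/T}))((z_2^{1/T}))$,
where we may cancel $(z_1-z_2)^N$, so it is zero too. As $\mu$ was arbitrary,
every $u_pv_qw$ lies in $V\cdot w$. $\Box$

\begin{lemma}\label{lem:dense}
Suppose that the summands of $W$ are irreducible and pairwise non-isomorphic.
Let $f\in\End_\C W$ preserve each summand, and let $X\subset W$ be a finite
dimensional subspace. Then $f$ agrees on $X$ with a finite sum of modes.
\end{lemma}
\pf Let $R$ be the algebra generated by the modes, and let $w_1,\dots,w_k$ be
a basis of $X$. The $R$-module $W$ is semisimple, and $\End_RW$ is spanned by
the projections onto the summands, so $f$ commutes with $\End_RW$. The
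Jacobson density theorem \cite[XVII, Theorem 3.2]{La} then says that
$(fw_1,\dots,fw_k)\in Rw$, where $w=(w_1,\dots,w_k)\in W^{\oplus k}$.
Lemma \ref{lem:span}, applied to $W^{\oplus k}$, gives $Rw=V\cdot w$. $\Box$

\begin{lemma}\label{lem:inj}
\begin{enumerate}
\item The linear map $V\otimes W\to W((z^{1/T}))$,
$v\otimes w\mapsto Y(v,z)w$, is injective.
\item Nonzero modules with different twists are not isomorphic.
\end{enumerate}
\end{lemma}
\pf (1) Suppose that $\sum_kY(v^k,z)w^k=0$ with the $v^k$ linearly independent.
Add the identities (\ref{eq:assoc}) for the triples $(u,v^k,w^k)$, using a
common $N$. The left sides add up to zero, so $\sum_kY(u_pv^k,z)w^k=0$ for all
$u$ and $p$. For each $k$, Lemma \ref{lem:dense} applied to the module $V$
gives a sum of modes that sends $v^k$ to ${\bf 1}$ and the other $v^{k'}$ to
$0$. Hence $w^k=Y({\bf 1},z)w^k=0$.

(2) On a $g$-twisted module, $(gu)_p=e^{-2\pi\sqrt{-1}p}u_p$. If a nonzero
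module is both $g$-twisted and $h$-twisted, then $Y(gu-hu,z)=0$ on it for all
$u$, and $g=h$ by (1). $\Box$

\begin{lemma}\label{lem:faith}
The action of $\cA$ on $\cM$ is faithful.
\end{lemma}
\pf It suffices to show that, for fixed $M\in\cS$, the maps
$\phi_a=\phi(a,M):M\to\cM$ $(a\in G)$ are linearly independent. Otherwise take
a nontrivial relation $\sum_ac_a\phi_a=0$ with the fewest nonzero
coefficients. No $\phi_a$ is zero, so $c_bc_{b'}\ne0$ for some $b\ne b'$.
Let $u\in V$ and $w\in M$. Applying the relation to $Y(u,z)w$ gives
$\sum_ac_aY(au,z)\phi_aw=0$, and therefore $\sum_ac_a\,au\otimes\phi_aw=0$ by
Lemma \ref{lem:inj}(1). So $\sum_ac_a\mu(au)\phi_a=0$ for every linear
functional $\mu$ on $V$, and hence
\[\sum_ac_a\big(\mu(au)-\mu(bu)\big)\phi_a=0.\]
Choosing $u$ and $\mu$ with $\mu(b'u)\ne\mu(bu)$, we obtain a shorter
nontrivial relation, a contradiction. $\Box$

\medskip
We can now prove \cite[Theorem 2]{MT}, together with its extension to weak
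modules.

\begin{theorem}\label{thm:dual}
There is an isomorphism of $\cA_\alpha(G,\cS)\otimes V^G$-modules
\begin{equation}\label{eq:dec}
\cM\cong\bigoplus_{j\in J,\ \lambda\in\Lambda_j}W^j_\lambda\otimes M^j_\lambda,
\end{equation}
and the following hold.
\begin{enumerate}
\item Every $M^j_\lambda$ is nonzero and irreducible as a $V^G$-module.
\item The $V^G$-modules $M^j_\lambda$ and $M^{j'}_{\lambda'}$ are isomorphic
only if $(j,\lambda)=(j',\lambda')$.
\end{enumerate}
Consequently, for every $g\in G$, each irreducible $g$-twisted $V$-module is
completely reducible over $V^G$.
\end{theorem}
\pf Since $e_j\cM=M^j$, we have $\Hom_\cA(W^j_\lambda,\cM)=M^j_\lambda$.
So (\ref{eq:dec}) is the isotypic decomposition of $\cM$ given by Lemma
\ref{lem:dy}. A faithful module over a semisimple algebra contains every
simple module, so $M^j_\lambda\ne0$ by Lemma \ref{lem:faith}.

Let $f\in\End_\cA\cM$ and let $X$ be a finite dimensional $\cA$-submodule of
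$\cM$. We claim that $f$ agrees on $X$ with a finite sum of modes of elements
of $V^G$. The members of $\cS$ are pairwise non-isomorphic by Lemma
\ref{lem:inj}(2), and $f$ preserves each of them because it commutes with the
$1\otimes e(M)$. By Lemma \ref{lem:dense}, $f=\sum_ku^k_{p_k}$ on $X$ for some
$u^k\in V$. For $a\in G$, the element $\sum_Ma\otimes e(M)$ acts bijectively on
$\cM$, maps $X$ onto $X$ and commutes with $f$. Conjugating by it and using
(\ref{eq:phi}), we get $f=\sum_k(au^k)_{p_k}$ on $X$. Averaging over $a$ proves
the claim.

Now let $x,y\in M^j_\lambda$ with $x\ne0$, and choose a linear map $t$ of
$M^j_\lambda$ with $tx=y$. Let $f$ be $1\otimes t$ on
$W^j_\lambda\otimes M^j_\lambda$ and zero on the other summands of
(\ref{eq:dec}). The claim for $X=W^j_\lambda\otimes x$ gives a sum $\theta$ of
modes of $V^G$ with $\theta x=y$. This proves (1).

Suppose that $\psi:M^j_\lambda\to M^{j'}_{\lambda'}$ is an isomorphism and
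$(j,\lambda)\ne(j',\lambda')$. Take $y=x$ and
$X=(W^j_\lambda\otimes x)\oplus(W^{j'}_{\lambda'}\otimes\psi x)$. The claim
gives $\theta$ with $\theta x=x$ and $\theta\psi x=0$. Then
$\psi x=\psi\theta x=\theta\psi x=0$, a contradiction. This proves (2).

Finally, given an irreducible $g$-twisted module $M$, let $\cS$ be its
$G$-orbit. Then $M$ is a $V^G$-submodule of $\cM$, which is a finite direct
sum of irreducible $V^G$-modules. $\Box$

\section{Appendix}

Here we prove Lemma \ref{lem:assoc}. Its assertions are additive in $u$ and
$w$, so we may assume that $w$ lies in one $g$-twisted summand and that
$u\in V^{(g,r)}$. Take $N\ge0$ with $u_jv=0$ for $j\ge N$, apply
(\ref{eq:jac}) to $w$, and multiply by $z_0^N$. The right side now has no
negative power of $z_0$, so taking $\Res_{z_0}$ gives
\[F(z_1,z_2)=(z_1-z_2)^NY(v,z_2)Y(u,z_1)w.\]
This expression bounds the exponents of $z_1$ from below, and the definition
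of $F$ bounds those of $z_2$.

In the left side of the multiplied identity, the delta functions let us
replace $z_0^N$ by $(z_1-z_2)^N$. That side therefore equals
\[\Big(z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)\Big)F(z_1,z_2)
=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)F(z_1,z_2).\]
Multiply both sides of the identity by $z_1^{r/T}$ and take $\Res_{z_1}$.
Since $z_1^{r/T}F$ contains only integral powers of $z_1$, the result is
\[(z_2+z_0)^{r/T}F(z_2+z_0,z_2)
=(z_2+z_0)^{r/T}z_0^N\,Y(Y(u,z_0)v,z_2)w.\]
This is an equation in $W((z_2^{1/T}))[[z_0]]$, on which $(z_2+z_0)^{r/T}$ acts
invertibly. Cancelling it gives (\ref{eq:assoc}). $\Box$

\end{document}
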